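\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\halfp}{\tfrac{p_1}{2}}
\newcommand{\BTop}{B\mathrm{Top}}

\begin{document}

\title{Classifying $S^3$-bundles over $S^4$ with a single handle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Crowley--Escher classification of the total spaces of $S^3$-bundles over $S^4$ up to homotopy equivalence, homeomorphism and diffeomorphism, for both orientations. The proof turns on one congruence. We show that it is sufficient by attaching one handle to a disc bundle and turning the handle upside down. We show that it is necessary by applying Wu's formula to one homology class.
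\end{abstract}

\section{Introduction}

Milnor \cite{M} found the first exotic spheres among the $3$-sphere bundles over the $4$-sphere, and Eells and Kuiper \cite{EK} sorted his examples into diffeomorphism types. The problem of classifying all of the total spaces was raised by Grove and Ziller \cite{GZ}, who had constructed metrics of nonnegative curvature on them. It was solved by Crowley and Escher \cite{CE}. This note gives a short proof of their three classification theorems.

Regard $S^3$ as the unit quaternions. The group $\pi_3(SO(4))$ is free abelian on the classes $\rho(u)v=uvu^{-1}$ and $\sigma(u)v=uv$. Let $\xi_{m,n}$ be the vector bundle over $S^4$ with clutching function $m\rho+n\sigma$. Let $W_{m,n}$ be its disc bundle and $M_{m,n}=\partial W_{m,n}$ its sphere bundle. The Euler number of $\xi_{m,n}$ is $n$, and as in the theorems of \cite{CE} we take $n>0$. Then $M_{m,n}$ is $2$-connected, and pulling back a fixed generator of $H^4(S^4)$ identifies $H^4(M_{m,n})$ with $\Z_n$. So $n$ is a homotopy invariant, and only manifolds with the same $n$ need to be compared.

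We begin with homotopy equivalence, where the early work is due to James and Whitehead \cite{JW} and Sasao \cite{S}. We write $(n,12)$ for the greatest common divisor.

\begin{Theorem}[{\cite[Theorem 1.1]{CE}}]\label{hom}
Let $n>0$.
\begin{enumerate}
\item An orientation preserving homotopy equivalence $M_{m',n}\to M_{m,n}$ exists if and only if $m'\equiv\beta m \pmod{(n,12)}$ for some $\beta$ with $\beta^2\equiv1\pmod{(n,12)}$.
\item An orientation reversing one exists only if $n=q$ or $n=2q$, where every prime factor of $q$ is $1$ modulo $4$. For $n=q$ it exists for all $m$ and $m'$, and there is just one oriented homotopy type. For $n=2q$ it exists if and only if $m+m'$ is odd.
\end{enumerate}
\end{Theorem}

For homeomorphism there were partial results of Tamura \cite{T} and Wilkens \cite{Wi}. The full answer involves the spin characteristic class $\halfp$, the Eells--Kuiper invariant $\mu$, and $s_1=28\mu$. Computing with the coboundary $W_{m,n}$ gives the standard values
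\begin{equation}\label{values}
\halfp(M_{m,n})=2m\in\Z_n,\qquad
\mu(M_{m,n})=\frac{(n+2m)^2-n}{224\,n}\in\Q/\Z .
\end{equation}
The degree $\eps=\pm1$ of a map records whether it preserves or reverses orientation.

\begin{Theorem}[{\cite[Theorem 1.2]{CE}}]\label{top}
For $n>0$ and $\eps=\pm1$, these statements are equivalent.
\begin{enumerate}
\item There is a $PL$-homeomorphism $M_{m',n}\to M_{m,n}$ of degree $\eps$.
\item There is a homeomorphism $M_{m',n}\to M_{m,n}$ of degree $\eps$.
\item $s_1(M_{m',n})=\eps\, s_1(M_{m,n})$, and $\halfp(M_{m',n})=\alpha\,\halfp(M_{m,n})$ for some $\alpha$ with $\alpha^2\equiv\eps\pmod n$.
\end{enumerate}
\end{Theorem}

In the smooth category $\mu$ takes the place of $s_1$.

\begin{Theorem}[{\cite[Theorem 1.5]{CE}}]\label{diff}
For $n>0$ and $\eps=\pm1$, a diffeomorphism $M_{m',n}\to M_{m,n}$ of degree $\eps$ exists if and only if $\mu(M_{m',n})=\eps\,\mu(M_{m,n})$ and $\halfp(M_{m',n})=\alpha\,\halfp(M_{m,n})$ for some $\alpha$ with $\alpha^2\equiv\eps\pmod n$.
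\end{Theorem}

The proofs in \cite{CE} start from Wilkens' classification of $2$-connected $7$-manifolds and resolve its ambiguous cases. They reach the homotopy classification through the surgery exact sequence and a computation of normal invariants. Crowley \cite{C} later deduced the three theorems from a general classification by quadratic linking functions; see also \cite{CN}, and \cite{K} for an approach by modified surgery. Zhu and Pan \cite{ZP} reproved Theorem \ref{hom} using the homotopy groups of Moore spaces.

The work closest to ours is \cite{C}. Our congruence \eqref{C} below, taken modulo $n$, expresses an isometry of Crowley's quadratic linking functions. The rank two lattice of Section \ref{sec:top} is the smallest case of his algebraic gluing construction. He passes from algebra to manifolds by means of Wall's classification of handlebodies \cite{Wa1} and the $h$-cobordism theorem. He treats $s_1$ with Gauss sums and homotopy equivalences with surgery theory.

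The point of this note is that sphere bundles need much less. One explicit handle produces the lattice, and the dual handle exhibits the second bundle. One argument with Wu's formula gives the obstruction to both homeomorphism and homotopy equivalence. We use no classification of handlebodies or of linking forms, no normal invariants and no surgery exact sequence. The only manifolds whose classification we quote are the homotopy $7$-spheres, and both orientations are handled at once.

\section{Outline of proof}

\subsection{Orientation and notation}

We orient $W_{m,n}$ so that its zero section has self-intersection number $n$, and we orient $M_{m,n}$ as its boundary. The symbol $\cong$ between manifolds denotes an orientation preserving diffeomorphism. Throughout,
\[
W=W_{m,n},\qquad M=M_{m,n},\qquad p=n+2m,
\]
and $W'$, $M'$, $p'$ are the same objects for $(m',n)$.

Let $e\in H_4(W)$ be the class of the zero section. Let $D\in H_4(W,M)$ be the class of a fibre, so that $D\cdot e=1$. Then $D$ generates $H_4(W,M)\cong\Z$, and $e$ maps to $nD$. Hence $H_4(M)=0$, and $x=\partial D$ generates $H_3(M)\cong\Z_n$.

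Let $\eta$ be the stable class of $\xi_{0,1}$, which generates $\pi_4(BO)\cong\Z$. For a vector bundle $\xi$ over $S^4$ define $c(\xi)\in\Z$ by $[\xi]=c(\xi)\eta$. This is the number $\halfp(\xi)$, up to a universal sign that affects none of our statements. We have $c(\xi_{m,n})=n+2m$ by \cite{M}. Therefore \emph{oriented $4$-plane bundles over $S^4$ are classified by the Euler number and $c$, and these can be any two integers of the same parity}. Reversing the orientation of the fibres changes the sign of the Euler number and fixes $c$.

On a $3$-connected smooth manifold $V$, pulling back the tangent bundle defines a homomorphism $c\colon H_4(V)=\pi_4(V)\to\Z$. Since $TS^4$ is stably trivial, its value on an embedded sphere is $c$ of the normal bundle. In particular $c(e)=p$.

\subsection{Results that we quote}

\begin{Fact}[Haefliger \cite{H}]\label{unknot}
Homotopic smooth embeddings of $S^3$ in a simply connected $7$-manifold are isotopic.
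\end{Fact}

\begin{Fact}[\cite{Sm,KM,EK}]\label{spheres}
Every homotopy $7$-sphere is $PL$-homeomorphic to $S^7$. The diffeomorphism invariant $\mu$ is additive under connected sum and changes sign with the orientation. It maps the group of oriented diffeomorphism classes of homotopy $7$-spheres isomorphically onto $\frac1{28}\Z/\Z$.
\end{Fact}

Let $BG$ and $\BTop$ classify stable spherical fibrations and stable topological bundles.

\begin{Fact}[\cite{To}; \cite{KiSi,HW}]\label{groups}
We have $\pi_6(S^3)\cong\Z_{12}$. The group $\pi_4(BG)\cong\Z_{24}$ is generated by the image of $\eta$. The group $\pi_4(\BTop)$ is the direct sum of $\pi_4(BO)=\Z\eta$ and a group of order two.
\end{Fact}

\begin{Fact}[\cite{Sp,Wa2,B}]\label{poincare}
Glue two compact oriented manifolds along a homotopy equivalence of their boundaries of degree $-1$. The result is an oriented Poincar\'e complex. The stable inverse $\tau$ of its Spivak fibration restricts on each piece to the stable tangent sphere bundle. Wu's formula $w(\tau)=Sq(v)$ holds, where $v$ is the total Wu class. If the gluing map is a homeomorphism, then $\tau$ is the spherical fibration underlying the stable topological tangent bundle.
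\end{Fact}

\subsection{Structure of proof}

Let $N$ be a divisor of $n$. We say that \emph{condition $C_\eps(N)$} holds if there is an odd integer $\alpha$ such that
\begin{equation}\label{C}
\alpha^2\equiv\eps \pmod n,\qquad m'\equiv\alpha m+\frac{\alpha^2-\eps}{2}\pmod N .
\end{equation}
Because $\alpha$ is odd, this is the same as asking that, for some integer $k$,
\begin{equation}\label{Cp}
\alpha^2-\eps=kn,\qquad \alpha p-p'\equiv kn \pmod{2N}.
\end{equation}
All three theorems will follow from the next two statements.

\begin{Proposition}\label{suff}
If $C_\eps(n)$ holds, then $M\cong\eps M'\,\sharp\,\Sigma$ for some homotopy $7$-sphere $\Sigma$.
\end{Proposition}

\begin{Proposition}\label{nec}
Let $h\colon M'\to M$ be a homotopy equivalence of degree $\eps$. Then $C_\eps((n,12))$ holds. If $h$ is a homeomorphism, then $C_\eps(n)$ holds.
\end{Proposition}

\section{Homeomorphism classification}\label{sec:top}

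\subsection{Attaching one handle}

\begin{Lemma}\label{dual}
Let $P$ be a closed oriented $7$-manifold, and let $U$ be $P\times I$ with one $4$-handle attached. Suppose that $\partial U=\Sigma\sqcup-P$, where $\Sigma$ is a homotopy sphere. Then $U$ is the boundary connected sum of $\Sigma\times I$ and a linear $D^4$-bundle $E$ over $S^4$. In particular, the zero section of $E$ generates $H_4(U)$, and $P\cong(-\partial E)\,\sharp\,\Sigma$.
\end{Lemma}

\begin{proof}
Turned upside down, $U$ is $\Sigma\times I$ with one $4$-handle attached. Since $\pi_3(\Sigma)=0$, Fact \ref{unknot} lets us isotope the attaching sphere to a standard $S^3$ in a small ball of $\Sigma$. Hence $U=(\Sigma\times I)\,\natural\,E$, where $E$ is $D^8$ with a handle attached along a standard $S^3$ by some framing. This $E$ is the disc bundle clutched by the framing. The new boundary component is $-P\cong(-\Sigma)\,\sharp\,\partial E$.
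\end{proof}

\begin{proof}[Proof of Proposition \ref{suff}]
Adding a multiple of $2n$ to $\alpha$ preserves \eqref{C}, so we may assume that $\alpha>0$. By \eqref{Cp} there are integers $k$ and $t$ with
\[
\alpha^2-\eps=kn,\qquad \alpha p-p'=tn,\qquad t\equiv k\pmod 2 .
\]

Take $\alpha$ distinct fibres of $W$ and form their boundary connected sum along arcs in $M$, respecting orientations. This gives a properly embedded $4$-disc $\Delta\subset W$ in the class $\alpha D$. Attach a $4$-handle to $W$ along $\partial\Delta$, and call the result $V$. The disc $\Delta$ and the core of the handle form an embedded $4$-sphere. Orient it like $\Delta$, and let $g\in H_4(V)$ be its class.

The normal bundle of this sphere is clutched by the framing of the handle, measured against a trivialization of the normal bundle of $\Delta$. So by choosing the framing we can make it any oriented $4$-plane bundle. Since $t\equiv k\pmod 2$, we may choose the bundle with Euler number $k$ and $c=t$. Then $V\simeq S^4\vee S^4$, the classes $e$ and $g$ form a basis of $H_4(V)$, and
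\[
\begin{pmatrix} e\cdot e& e\cdot g\\ g\cdot e& g\cdot g\end{pmatrix}
=\begin{pmatrix} n&\alpha\\ \alpha&k\end{pmatrix},
\qquad c(e)=p,\qquad c(g)=t .
\]
The determinant is $nk-\alpha^2=-\eps$, so $\Sigma=\partial V$ is a homology sphere. It is simply connected, being the result of surgery on a $3$-sphere in $M$. Thus $\Sigma$ is a homotopy sphere.

Write $V=W\cup_M U$, where $U$ is a collar of $M$ together with the handle. Lemma \ref{dual} gives a disc bundle $E\subset U$ with $M\cong(-\partial E)\,\sharp\,\Sigma$. It remains to identify $E$. The image of $H_4(U)$ in $H_4(V)$ is the kernel of
\[
H_4(V)\longrightarrow H_4(V,U)=H_4(W,M),\qquad e\mapsto nD,\quad g\mapsto\alpha D .
\]
As $\alpha$ is prime to $n$, this kernel is generated by $e'=\alpha e-ng$. So the zero section of $E$, suitably oriented, represents $e'$. Now
\[
e'\cdot e'=n(nk-\alpha^2)=-\eps n,\qquad c(e')=\alpha p-nt=p' .
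\]
These two numbers determine the bundle, so $E\cong-\eps W'$ and $-\partial E\cong\eps M'$.
\end{proof}

\subsection{Gluing two disc bundles}

The device of gluing two coboundaries goes back to Milnor \cite{M}. The invariance of $\halfp$ under homeomorphisms \cite{KS}, and modulo $24$ under homotopy equivalences \cite{Mi}, is also well known. We apply these ideas on the glued space, where the class $g$ detects the extra factor of two in the modulus of \eqref{Cp}.

By Fact \ref{groups}, taking the coefficient of $\eta$ extends $c$ to homomorphisms
\[
c\colon\pi_4(BG)\to\Z_{24},\qquad c\colon\pi_4(\BTop)\to\Z .
\]
\emph{Each of these reduces modulo $2$ to $w_4$.} For the first this holds because $w_4(\eta)$ is the Euler number of $\xi_{0,1}$ modulo $2$, which is $1$. For the second we must also check that $w_4$ vanishes on the element of order two. That element maps to $0$ or $12$ in $\pi_4(BG)=\Z_{24}$, and both are even.

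\begin{proof}[Proof of Proposition \ref{nec}]
Let $e'$, $D'$ and $x'$ be the classes for $W'$ that correspond to $e$, $D$ and $x$. Write $h_*x'=\alpha x$. Since $\alpha$ is a unit modulo $n$, we may take it to be odd. Form the Poincar\'e complex
\[
X=W\cup_h(-\eps W').
\]
It is $3$-connected by the van Kampen and Mayer--Vietoris theorems. Since $H_4(M)=0$, there is an exact sequence
\[
0\longrightarrow H_4(X)\longrightarrow H_4(X,M)=\Z D\oplus\Z D'\longrightarrow H_3(M).
\]
The element $\alpha D-D'$ maps to zero in $H_3(M)$, so it comes from a class $g\in H_4(X)$. As $e\mapsto nD$ and $e'\mapsto nD'$, we have
\begin{equation}\label{ng}
ng=\alpha e-e' .
\end{equation}
In $X$ we have $e\cdot e=n$, $e\cdot e'=0$ and $e'\cdot e'=-\eps n$. Squaring \eqref{ng} therefore shows that the integer $k=g\cdot g$ satisfies $kn=\alpha^2-\eps$.

The fibration $\tau$ of Fact \ref{poincare} gives a homomorphism
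\[
c\colon H_4(X)=\pi_4(X)\longrightarrow\pi_4(BG)\longrightarrow\Z_{24}
\]
with $c(e)=p$ and $c(e')=p'$. Since $X$ is $3$-connected, Wu's formula reads $w_4=v_4$. Hence $c(g)\equiv g\cdot g=k\pmod2$. Applying $c$ to \eqref{ng} gives
\[
\alpha p-p'=n\,c(g)\quad\text{in }\Z_{24}.
\]
So $\alpha p-p'\equiv kn$ modulo $(2n,24)=2(n,12)$, which is \eqref{Cp} for $N=(n,12)$.

If $h$ is a homeomorphism, use the topological tangent bundle of $X$ and $c\colon\pi_4(\BTop)\to\Z$ instead. The last displayed equation then holds in $\Z$, again with $c(g)\equiv k\pmod 2$. This is \eqref{Cp} for $N=n$.
\end{proof}

\subsection{The invariants $\halfp$ and $s_1$}

\begin{Lemma}\label{arith}
Statement 3 of Theorem \ref{top} implies $C_\eps(n)$.
\end{Lemma}

\begin{proof}
We may take the $\alpha$ of statement 3 to be odd, by adding $n$ if necessary. Then $\alpha^2-\eps=kn$ and $\alpha p-p'=tn$ for some integers $k$ and $t$. If $k+t$ is even, then \eqref{Cp} holds for $N=n$. So suppose that $k+t$ is odd. The numbers $kn$ and $tn$ are both even, because $\alpha$ is odd and $p\equiv p'\pmod 2$. Hence $n$ is even, and so is $p$.

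By \eqref{values}, the condition on $s_1$ says that $p'^2-\eps p^2\equiv(1-\eps)n\pmod{8n}$. Substitute $p'=\alpha p-tn$ and divide by $n$. Since $\alpha^2\equiv1\pmod 8$, we get
\[
kp^2-2\alpha pt+nt^2\equiv1-\eps\equiv kn\pmod 8 .
\]
As $p$ is even, $p^2\equiv2p\equiv-2\alpha p\pmod 8$, and so
\[
2p\,(k+t)+n\,(t^2-k)\equiv0\pmod 8 .
\]
Both brackets are odd and $4\mid 2p$. Therefore $4\mid n$, and $p/2+n/4$ is even.

Now replace $\alpha$ by the odd number $\alpha+n/2$. This replaces $k$ by $k+\alpha+n/4$ and $t$ by $t+p/2$. The new value of $k+t$ is even, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
Statement 1 implies statement 2. Statements 2 and 3 each imply $C_\eps(n)$, by Proposition \ref{nec} and Lemma \ref{arith} respectively.

Conversely, assume $C_\eps(n)$. Proposition \ref{suff} gives $M\cong\eps M'\,\sharp\,\Sigma$. By Fact \ref{spheres}, this yields statement 1 and also $s_1(M)=\eps s_1(M')$. Reducing \eqref{Cp} modulo $n$ gives $2m'\equiv2\alpha m\pmod n$, so statement 3 holds as well. Thus each of the three statements is equivalent to $C_\eps(n)$.
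\end{proof}

\section{Diffeomorphism classification}

\begin{proof}[Proof of Theorem \ref{diff}]
A diffeomorphism of degree $\eps$ gives $\mu(M')=\eps\mu(M)$, and it gives the condition on $\halfp$ by Theorem \ref{top}. Conversely, the two conditions imply statement 3 of Theorem \ref{top}. Lemma \ref{arith} and Proposition \ref{suff} then give $M\cong\eps M'\,\sharp\,\Sigma$. Here $\mu(\Sigma)=\mu(M)-\eps\mu(M')=0$, so $\Sigma\cong S^7$ by Fact \ref{spheres}.
\end{proof}

\section{Classification up to homotopy equivalence}

We need one more source of equivalences. It comes from \cite{JW} and is also used in \cite{CE}.

\begin{Lemma}\label{twelve}
For every integer $j$ there is an orientation preserving homotopy equivalence $M_{m+12j,n}\to M_{m,n}$.
\end{Lemma}

\begin{proof}
The map $\rho$ takes values in the space of degree one maps $S^3\to S^3$ that fix $1$. The third homotopy group of this space is $\pi_6(S^3)\cong\Z_{12}$. So the two clutching functions are homotopic as families of degree one self-maps of $S^3$. The oriented sphere bundles are therefore fibre homotopy equivalent \cite{DL}.
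\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
Put $d=(n,12)$. We claim that a homotopy equivalence $M'\to M$ of degree $\eps$ exists if and only if $C_\eps(d)$ holds. Necessity is Proposition \ref{nec}. If $C_\eps(d)$ holds, we can write
\[
m'=m''+12j,\qquad m''\equiv\alpha m+\frac{\alpha^2-\eps}{2}\pmod n .
\]
Lemma \ref{twelve} gives a homotopy equivalence $M'\to M_{m'',n}$ of degree $1$. Proposition \ref{suff} gives a homeomorphism $M_{m'',n}\to M$ of degree $\eps$. This proves the claim, and it remains to spell out $C_\eps(d)$.

\emph{Case $\eps=1$.} The number $(\alpha^2-1)/2$ is divisible by $4$, and it is divisible by $3$ if $3\mid n$. So $C_1(d)$ says that $m'\equiv\alpha m\pmod d$ for some odd $\alpha$ with $\alpha^2\equiv1\pmod n$. Such an $\alpha$ satisfies $\alpha^2\equiv1\pmod d$. Conversely, if $\beta^2\equiv1\pmod d$, then $\beta\equiv\pm1$ modulo each prime power dividing $d$, since these are among $2$, $3$ and $4$. The Chinese remainder theorem then gives an odd $\alpha\equiv\beta\pmod d$ that is $\pm1$ modulo each prime power dividing $n$. This proves part 1.

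\emph{Case $\eps=-1$.} The congruence $\alpha^2\equiv-1\pmod n$ is solvable exactly when $n=q$ or $n=2q$ as in the statement, and it then has an odd solution. If $n=q$, then $d=1$, so $C_1(d)$ and $C_{-1}(d)$ hold for all $m$ and $m'$. If $n=2q$, then $d=2$. Both $\alpha$ and $(\alpha^2+1)/2$ are odd, so $C_{-1}(d)$ says that $m'\equiv m+1\pmod2$. This proves part 2.
\end{proof}

\section{Remarks on the classification}

\subsection{The congruences}

The term $(\alpha^2-\eps)/2=kn/2$ in \eqref{C} is $0$ or $n/2$ modulo $n$, according to the parity of $k$. The single condition $C_\eps(n)$ thus takes the place of the list of cases in \cite[Corollary 1.3]{CE}.

By \eqref{values}, the condition on $\mu$ in Theorem \ref{diff} is
\[
\begin{array}{ll}
m'(m'+n)\equiv m(m+n)\pmod{56n} & \text{for }\eps=1,\\[4pt]
m'(m'+n)+m(m+n)+\tfrac12 n(n-1)\equiv0\pmod{56n} & \text{for }\eps=-1 .
\end{array}
\]
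The term $\frac12n(n-1)$ is missing from Corollary 1.6 of the April 2000 preprint of \cite{CE}. It is needed, for instance, for the pair $M_{-1,2}\cong-M_{0,2}$.

\subsection{Recognizing sphere bundles}

Lemma \ref{dual} also gives the recognition theorem \cite[Corollary 1.4]{CE}, which extends a result of Kitchloo and Shankar \cite{KiSh}. The choice of framing below is the one familiar from \cite[\S6]{KM}.

\begin{Corollary}
Let $P$ be a closed smooth $2$-connected $7$-manifold. Suppose that $H_3(P)\cong\Z_n$ has a generator with self-linking number $\pm1/n$. Then $P$ is the connected sum of an $S^3$-bundle over $S^4$ and a homotopy sphere, and so is homeomorphic to such a bundle.
\end{Corollary}

\begin{proof}
Represent the generator by a framed embedded $3$-sphere, and let $Y$ be its exterior. Since $H_4(P)=0$, the group $H_3(Y)$ is generated by the parallel $y$ and the meridian $z$, with the single relation $ny=az$. Here $a/n$ is the self-linking number modulo $1$, up to sign. Twisting the framing by $\sigma$ changes $a$ by $\pm n$, so we may arrange that $a=\pm1$. Then $y$ generates $H_3(Y)$. Surgery kills $y$ and produces a $3$-connected closed $7$-manifold, that is, a homotopy sphere. Now apply Lemma \ref{dual}.
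\end{proof}

\end{document}
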